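\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\tOO}{\widetilde{\mathcal{O}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hm}{\hat m}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\alg}[1]{\textnormal{\texttt{#1}}}
\newcommand{\shortrule}{\begin{center}\rule{0.5\textwidth}{0.4pt}\end{center}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
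\DeclareMathOperator{\KL}{KL}

\title{The query complexity of approximate counting\\ with a colourful decision oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many queries to the colourful independence oracle of an $n$-vertex $k$-hypergraph are needed to estimate its number of edges to within a factor of $1\pm\eps$. For every fixed $k\ge2$, all $n\ge k$ and all $0<\eps\le1/2$, the answer is
\[
\Theta\Big(\min\Big\{n^k,\ \ \frac{1}{\eps^2}\cdot\frac{\log^{k-1}n}{\log^{k-2}(1/\eps)},\ \ \frac1{\eps^2}\Big(\frac{\log n}{\log(1/\eps)}\Big)^{2k-2}\Big\}\Big).
\]
This improves on the upper bounds $\OO(\eps^{-2}\log^{4k+7}n)$ of Dell, Lapinskas and Meeks (SODA 2020) and $\OO(\eps^{-2}\log^{3k+5}n)$ of Bhattacharya et al.\ (STACS 2022), and on the lower bound $\Omega((\log n/\log\log n)^{k-3})$ of Dell, Lapinskas and Meeks (ICALP 2024).

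It follows that we know, up to a constant factor, how many calls a black-box reduction from approximate counting to colourful decision must make. When $\eps$ is polynomially small, $\OO(\eps^{-2})$ calls suffice, with no logarithmic factor.
\end{abstract}

\section{Introduction}\label{sec:intro}

An algorithm that decides whether a witness exists can often be made to estimate how many witnesses there are. For problems in NP this goes back to Stockmeyer~\cite{Sto} and to Valiant and Vazirani~\cite{VV}, whose reductions have polynomial overhead. In fine-grained complexity such an overhead is too large. Dell and Lapinskas~\cite{DL} reduced it to a polylogarithmic factor for problems whose witnesses can be viewed as edges of a graph. Dell, Lapinskas and Meeks~\cite{DLM22} then did the same for witnesses of any fixed size $k$, covering problems such as $k$-\textsc{SUM}, $k$-\textsc{Orthogonal Vectors} and $k$-\textsc{Clique}.

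Their reduction treats the witnesses as the edges of a hidden hypergraph, and the decision algorithm as an oracle for that hypergraph. It calls the oracle $\OO(\eps^{-2}\log^{4k+7}n)$ times to achieve relative error $\eps$. In this paper we ask how many calls are really needed, and we answer the question up to a constant factor for every $k$, simultaneously in $n$ and $\eps$.

We state our results and compare them with earlier work in Section~\ref{sec:framework}. We describe their consequence for counting problems in Section~\ref{sec:applications}.

\subsection{The $k$-hypergraph framework}\label{sec:framework}

Let $G$ be a $k$-hypergraph with a known set of $n$ vertices and an unknown set of $e(G)$ edges. Given disjoint vertex sets $X_1,\dots,X_k$, the \emph{colourful independence oracle} of $G$ reports whether some edge has one vertex in each $X_i$. We call $\hat e$ an \emph{$\eps$-approximation} to $e(G)$ if $|\hat e-e(G)|\le\eps e(G)$. Throughout, $k\ge2$ is fixed, implicit constants depend only on $k$, and $\tOO$ hides a power of $\log n$. For $0<\eps\le1/2$, let
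\[
T_k(n,\eps):=\min\Big\{n^k,\ \ \frac{1}{\eps^2}\cdot\frac{\log^{k-1}n}{\log^{k-2}(1/\eps)},\ \ \frac1{\eps^2}\Big(\frac{\log n}{\log(1/\eps)}\Big)^{2k-2}\Big\}.
\]
Our main results are the following two theorems.

\begin{theorem}\label{thm:upper}
Let $0<\eps\le1/2$ and $0<\delta\le1/3$ be rational, and let $T=T_k(n,\eps)\log(1/\delta)$. There is a randomised algorithm that makes $\OO(T)$ queries to the colourful independence oracle of an $n$-vertex $k$-hypergraph $G$, runs in time $\tOO(nT)$, and outputs an $\eps$-approximation to $e(G)$ with probability at least $1-\delta$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $n\ge k$, $0<\eps\le1/2$ and $0<\delta\le1/3$. Suppose an adaptive randomised algorithm makes at most $Q$ queries to the colourful independence oracle, and outputs an $\eps$-approximation to $e(G)$ with probability at least $1-\delta$ for every $n$-vertex $k$-partite $k$-hypergraph $G$. Then
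\[
Q=\Omega\Big(T_k\big(n,\ \eps/\sqrt{\log(1/\delta)}\big)\Big).
\]
\end{theorem}

Thus for constant $\delta$ the query complexity is $\Theta(T_k(n,\eps))$. More generally, it is $\Theta(\min\{n^k,\allowbreak T_k(n,\eps)\log(1/\delta)\})$ whenever $\log(1/\delta)$ is bounded by a fixed power of $1/\eps$.

The two parameters $n$ and $\eps$ do not contribute independent factors. At constant accuracy the complexity is $\Theta(\log^{k-1}n)$, but for $k\ge3$ and $\eps=o(1)$ it is asymptotically smaller than $\eps^{-2}\log^{k-1}n$. For instance, at $\eps=1/\log n$ it is $\Theta(\eps^{-2}\log^{k-1}n/(\log\log n)^{k-2})$. The third term of $T_k$ replaces the second when $\log(1/\eps)$ exceeds $\log^{1-1/k}n$, and for $\eps\le n^{-\Omega(1)}$ the complexity is $\Theta(\min\{n^k,\eps^{-2}\})$.

For $k=2$ the oracle is the bipartite independent set oracle of Beame et al.~\cite{Beame}, who used $\OO(\eps^{-4}\log^{14}n)$ queries. Addanki, McGregor and Musco~\cite{AMM} gave a non-adaptive algorithm with $\eps^{-5}\log^5n\,(\log\log n)^{\OO(1)}$ queries. For general $k$, the main theorem of~\cite{DLM22} gives $\OO(\log(1/\delta)\eps^{-2}\log^{4k+7}n)$ queries, and Bhattacharya, Bishnu, Ghosh and Mishra~\cite{BBGM} lowered the bound to $\OO(\eps^{-2}\log^{3k+5}n)$. Dell, Lapinskas and Meeks~\cite{DLM24} later studied queries whose cost depends on their size. For unit costs and $\eps=1/2$, their lower bound is $\Omega((\log n/\log\log n)^{k-3})$. The last two results are listed as the state of the art in recent work of Chanda et al.~\cite{CDGM} on related oracles. Censor-Hillel, Even and Vassilevska Williams~\cite{CEV} pursue a different goal, namely to keep the queried sets small.

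We leave two questions open. We do not optimise the dependence on $k$, which is explicit in~\cite{DLM22}. We also do not determine the dependence on $\delta$ when $\log(1/\delta)$ is superpolynomial in $1/\eps$.

\subsection{Applications}\label{sec:applications}

In applications the oracle is implemented by a decision algorithm. If that algorithm is randomised, we answer each of the $\OO(T)$ queries by a majority vote of $\OO(\log(2T))$ runs. A union bound then gives the following.

\begin{corollary}
Let $T=T_k(n,\eps)$. Suppose the colourful independence oracle of $G$ can be evaluated in time $t$ with error probability at most $1/3$. Then $e(G)$ can be $\eps$-approximated with probability at least $2/3$ in time $\tOO(nT)+\OO(tT\log(2T))$. If the evaluation is deterministic, the factor $\log(2T)$ can be omitted.
\end{corollary}

This applies, for fixed $k$, to the uniform witness problems of~\cite{DLM22}. By Theorem~\ref{thm:lower}, no reduction that uses only the oracle can make asymptotically fewer than $T$ calls.

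\medskip\noindent\textbf{Organisation.} Section~\ref{sec:prelim} contains notation and standard tools. In Section~\ref{sec:main} we prove Theorem~\ref{thm:upper}, assuming a constant-factor approximation algorithm that we supply in Section~\ref{sec:coarse}. We prove Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\log$ for the binary logarithm and $[k]=\{1,\dots,k\}$. The letter $C$ denotes a sufficiently large constant depending on $k$. For $a\in\Z_{\ge0}^k$ we write $|a|=\sum_ia_i$. A \emph{random subset of rate $p$} contains each element independently with probability $p$. It is convenient to work with
\[
F(n,\eps):=\eps^{-2}R^{k-1}\min\{\ell,R^{k-1}\},\qquad\text{where }\ell=\log(1/\eps),\quad R=1+(\log n)/\ell.
\]
We have $T_k(n,\eps)=\Theta(\min\{n^k,F(n,\eps)\})$. Indeed, $R=\Theta((\log n)/\ell)$ if $\eps\ge n^{-k}$, and both sides are $\Theta(n^k)$ otherwise. Changing $\ell$ by a constant factor changes $R^{k-1}\min\{\ell,R^{k-1}\}$ by a constant factor.

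A \emph{partite hypergraph} $H$ has parts $V_1,\dots,V_k$ and an edge set $E\subseteq V_1\times\dots\times V_k$; we write $m=|E|$. For a tuple $e=(v_1,\dots,v_k)$ and $I\subseteq[k]$, let $e_I=(v_i)_{i\in I}$. The degree $d(z)$ of a partial tuple $z$ is the number of edges extending it, so $d(e_\emptyset)=m$.

A \emph{box} $P=P_1\times\dots\times P_k$ is given by its \emph{sides} $P_i\subseteq V_i$, and $P+e$ is the box with sides $P_i\cup\{v_i\}$. We write $m(P)=|E\cap P|$. For $w\colon E\to\mathbb R$, we write $w(P)=\sum_{e\in E\cap P}w(e)$ and $\|w\|^2=\sum_ew(e)^2$. A \emph{box query} asks whether $m(P)>0$. A colourful query to $H$ can be simulated by $k!$ box queries, and for partite hypergraphs ``query'' will mean box query.

If the parts have size at most $n$, then repeated bisection lists the edges in $P$ with $\OO(1+m(P)\log n)$ queries. To \emph{halve} a box is to split each side in two using an independent fair coin for each vertex, which partitions the box into $2^k$ children. Halving repeatedly produces the \emph{halving tree} of the box.

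We use the two main theorems of~\cite{DLM22} as subroutines, but only at constant accuracy.

\begin{lemma}[{\cite[Theorems 1.1 and 1.2]{DLM22}}]\label{lem:dlm}
Let $H$ be a partite hypergraph with parts of size at most $N$, where $N\ge2$. Each of the following can be done with $\OO(\log^{4k+11}N)$ queries and in time $\OO(N\log^{4k+11}N)$.
\begin{enumerate}[(i)]
\item Output a number in $[0,2N^k]$ that lies in $[m/2,2m]$ with probability at least $1-N^{-4k}$.
\item If $m\ge1$, output an edge or \alg{Fail}, each edge having probability at least $1/(2m)$.
\end{enumerate}
\end{lemma}

\subsection{Probabilistic results}

These standard facts are needed only in Section~\ref{sec:lower}.

\begin{lemma}\label{lem:union}
Consider a finite family of finite sets, in which each set $o$ is chosen independently with probability $\pi_o\le\mu(o)$. Let $X$ be the size of the union of the chosen sets, and let $v=\sum_o\mu(o)|o|^2$. Then $\Var X\le v$, and $\pr(X\le\E X-x)\le\exp(-x^2/(2v))$ for all $x\ge0$.
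\end{lemma}
\begin{proof}
Expose the choices one at a time. The increment of the Doob martingale at $o$ is $\Delta=(\one[o\text{ is chosen}]-\pi_o)c$, where $c\in[0,|o|]$ is determined by the past. Conditioned on the past, $\E\Delta^2\le\mu(o)|o|^2$, and for $t\ge0$ we have $\E\ee^{-t\Delta}\le\exp(\pi_o(\ee^{-tc}-1+tc))\le\exp(t^2\mu(o)|o|^2/2)$. Apply Markov's inequality with $t=x/v$.
\end{proof}

If an event has probability at least $3/4$ under $\pr$ and at most $2\delta$ under $\pr'$, where $\delta\le1/100$, then the data processing inequality gives
\begin{equation}\label{eq:kl}
\KL(\pr\,\|\,\pr')\ge\tfrac34\ln(1/(2\delta))-\ln2=\Omega(\log(1/\delta)).
\end{equation}
Finally, let $\xi=(\xi_o)$ be a finite vector of independent Poisson variables with means $\mu(o)$, and let $\xi+o$ be the result of adding one to $\xi_o$. The \emph{Mecke formula} states that for all $h\ge0$,
\begin{equation}\label{eq:mecke}
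\E\sum_o\xi_o\,h(o,\xi)=\sum_o\mu(o)\,\E\,h(o,\xi+o).
\end{equation}

\section{The main algorithm}\label{sec:main}

Most of this section concerns partite hypergraphs; we return to general hypergraphs in Section~\ref{sec:general}. We assume the following lemma, which is proved in Section~\ref{sec:coarse}.

\begin{lemma}\label{lem:coarse}
Let $H$ be a partite hypergraph with parts of size at most $n$. With $\OO(\log^{k-1}n)$ queries one can compute $\hm$ such that $m\le\hm\le Cm$ with probability at least $9/10$.
\end{lemma}

\subsection{Sketch proof}

Suppose we sample each part $V_i$ at some rate $p_i$, count the surviving edges, and rescale. This estimate is unbiased, but its variance depends on the \emph{shape} $(p_1,\dots,p_k)$. If the edges form a box with sides of sizes $b_1,\dots,b_k$, then we need $p_ib_i\gtrsim1$ for every $i$, and we do not know the $b_i$. The coarse estimators of~\cite{Beame,DLM22,BBGM} therefore try all shapes on a grid of ratio $2$.

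Let $s\approx\eps^{-2}$. We will sample about $s$ edges per shape in any case, and this lets us use a grid whose ratio is a power of $s$. Such a grid has only $A\approx R^{k-1}$ shapes with a given product. The basic tool is a subroutine, \alg{Thin}, that subsamples any hypergraph by a small power of $s$ with essentially the variance of independent edge sampling. We then combine the $A$ shapes in two different ways.

The first way is a fixed signed combination in which the correlations between edges cancel exactly. It is the combination technique for sparse grids~\cite{Smolyak,GSZ}, as used in multi-index Monte Carlo~\cite{HNT}. It multiplies the variance by $A$, and so leads to $\OO(sA^2)$ queries.

The second way divides each edge among the shapes in proportion to the probability that they isolate it, in the spirit of the balance heuristic of Veach and Guibas~\cite{VG}. This loses nothing in the variance, but we must now inspect $sA$ sampled edges, and identifying an edge takes $\Theta(\log n)$ queries. We discard most edges after only $\OO(\log s)$ queries, which leads to $\OO(sA\log s)$ queries in all.

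\subsection{Sampling boxes}

Here $H$ has parts of size at most $N$, where $N\ge2$. Since identifying edges is expensive, our samples will consist of boxes that contain few edges.

\begin{definition}
Let $0<\rho\le1$ and $A\ge1$. A \emph{$(\rho,A)$-list} for $H$ is a random finite list $L$ of pairs $(P,c)$, where $P$ is a box with $m(P)\ge1$ and $c$ is a real number, with the following properties.
\begin{enumerate}[(L1)]
\item Every coefficient satisfies $|c|=\OO(1/\rho)$.
\item For every edge $e$, we have $\E\sum_{(P,c)\in L\colon e\in P}m(P)^2=\OO(A\rho)$.
\item For every $w\colon E\to\mathbb R$, the sum $\sum_{(P,c)\in L}c\,w(P)$ has mean $w(E)$ and variance $\OO(A\|w\|^2/\rho)$.
\end{enumerate}
\end{definition}

Given $q\ge1$, let $\Gamma_0=\log^{4k+11}N$, and for $j\in[k]$ let $D_j=q\Gamma_{j-1}\log N$ and $\Gamma_j=D_j^{\,j}\log N$. Note that $\Gamma_k=(2q\log N)^{\OO(1)}$.

\begin{framed}
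\noindent\textbf{Algorithm $\alg{Thin}(P,q)$.}

\smallskip\noindent\textbf{Input:} A box $P$ in which $j$ sides are marked as \emph{free} and all other sides are singletons.

\smallskip\noindent\textbf{Behaviour:} Outputs a $(1/q,1)$-list for the edges in $P$.
\shortrule
\begin{enumerate}[(T1)]
\item If $m(P)=0$, return the empty list. If $j=0$, return the single pair $(P,q)$ with probability $1/q$ and the empty list otherwise.
\item Compute an estimate $x$ of $m(P)$ by Lemma~\ref{lem:dlm}(i). Run the sampler of Lemma~\ref{lem:dlm}(ii) on $P$ a total of $\lceil20kx\log N/D_j\rceil$ times. Let $S$ be the set of vertices in free sides that belong to a sampled edge.
\item Let $P'\leftarrow P$. For each $v\in S$ in turn, call \alg{Thin} on the box obtained from $P'$ by replacing the side of $v$ with the non-free side $\{v\}$, output its pairs, and delete $v$ from $P'$.
\item Compute an estimate $x'$ of $m(P')$. If $x'\le D_j^{\,j}$, list the edges $e$ in $P'$ and output each pair $(\{e\},q)$ independently with probability $1/q$.
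\item If $x'>D_j^{\,j}$, let $p$ be the largest power of $2$ with $p^{-j}\ge x'$, and let $t=\lceil p^{-j}/q\rceil$. Draw $t$ independent boxes $X\subseteq P'$ by sampling the free sides at rate $p$. Output $(X,p^{-j}/t)$ for each $X$ that contains an edge.
\end{enumerate}
\end{framed}

\begin{lemma}\label{lem:thin}
\alg{Thin} behaves as stated, and makes $\OO(m(P)/q+\Gamma_j)$ queries in expectation.
\end{lemma}
\begin{proof}
We use induction on $j$. The cases $j=0$ and $m(P)=0$ are immediate. Write $D=D_j$.

\textbf{Correctness.} Condition on $S$ and $x'$. Step (T3) partitions $P$ into boxes that are then sampled independently and without bias, and all coefficients are at most $q$. Each edge lies in exactly one part, and the variances of the parts add up, so it suffices to bound their contributions to (L2) and (L3). For the recursive calls we use induction, and step (T4) is immediate.

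For (T5), let $\kappa$ be the maximum of $\E(m(X)^2\mid e\in X)$ over edges $e\in P'$. Since $p^{-j}\ge q$, the contribution to (L2) is at most $tp^j\kappa\le2\kappa/q$. By the Cauchy--Schwarz inequality, $\E\,w(X)^2\le p^j\kappa\sum_{e\in E\cap P'}w(e)^2$. The contribution to the variance is therefore at most $q\kappa\sum_{e\in E\cap P'}w(e)^2$.

We always have $\kappa\le N^{2k}$, so it is enough to show that $\kappa=\OO(1)$ outside an event of probability $\OO(N^{-4k})$. If $x\ge m(P)/2$, then a given free vertex of degree more than $D$ in $P$ misses $S$ with probability at most $N^{-5k}$. So outside such an event, all free vertices of $P'$ have degree at most $D$, and $m(P')p^j\le2$. Also $p\le1/D$. Condition on $X$ containing two given edges, possibly equal. At most $2^j$ edges use only their vertices, and at most $2jD$ further edges share a free vertex with them. Hence the conditional mean of $m(X)$ is at most $2^j+2jDp+m(P')p^j=\OO(1)$. Applying this bound twice gives $\kappa=\OO(1)$.

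\textbf{Oracle queries.} Both $\E x$ and $\E x'$ are $\OO(m(P))$. Thus the expected numbers of sampler calls and of recursive calls are $\OO(1+m(P)\log N/D)$. Each call costs $\OO(\Gamma_{j-1})$, apart from the terms linear in the number of edges, and the total is $\OO(m(P)/q+\Gamma_{j-1})$. Listing in (T4) costs $\OO(D^j\log N)$ unless $x'$ is wrong, and that event contributes $\OO(1)$ to the mean. Step (T5) costs $t=\OO(1+x'/q)$.
\end{proof}

The additive term in Lemma~\ref{lem:thin} is polynomial in $q$, so \alg{Thin} alone cannot reach small rates. The next lemma does so, at the price of a factor $A$.

\begin{lemma}\label{lem:grid}
There is a constant $\alpha=\alpha(k)\ge1$ with the following property. Let $0<\rho\le1$, let $B\ge2$ be an integer, and let $A=(1+\log_B(1/\rho))^{k-1}$. Then a $(\rho,A)$-list can be constructed with $\OO(A\rho m+A(B\log N)^\alpha)$ queries in expectation.
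\end{lemma}
\begin{proof}
Let $J=\lfloor\log_B(1/\rho)\rfloor-k+1$, so that $B^{J+k-1}\le1/\rho<B^{J+k}$. If $J\le0$, use \alg{Thin} with $q=1/\rho$. Suppose $J\ge1$.

For each $i$, let $X_i(0)=V_i$ and let $X_i(t+1)$ be a random subset of $X_i(t)$ of rate $1/B$. For $v\in V_i$, put $\chi_t(v)=B^t\one[v\in X_i(t)]$ and $\Delta_t(v)=\chi_t(v)-\chi_{t+1}(v)$. The sequences $(\chi_t(v))_t$ are independent martingales starting at $1$, and $\E\Delta_t(v)^2\le B^{t+1}$. For $e=(v_1,\dots,v_k)$, define $W(e)$ and the coefficients $\gamma_b$ by expanding
\[
W(e):=1-\sum_{|a|<J}\ \prod_{i=1}^k\Delta_{a_i}(v_i)=\sum_{b\in\Z_{\ge0}^k}\gamma_b\prod_{i=1}^k\chi_{b_i}(v_i).
\]
Explicitly, $\gamma_b=\one[b=0]-\sum_I(-1)^{|I|}$, where $I$ ranges over the subsets of $\{i\colon b_i\ge1\}$ with $|b|-|I|<J$. Hence $|\gamma_b|\le2^k$, and $\gamma_b=0$ unless $J\le|b|<J+k$. There are $\OO(A)$ vectors $b$ in this range.

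The products $\prod_i\Delta_{a_i}(v_i)$ have mean zero, and they are orthogonal for distinct pairs $(e,a)$. So for every $w$, the sum $\sum_ew(e)W(e)$ has mean $w(E)$ and variance at most
\begin{equation}\label{eq:grid}
\|w\|^2\sum_{|a|<J}B^{|a|+k}\le2J^{k-1}B^{J+k-1}\|w\|^2=\OO(A\|w\|^2/\rho).
\end{equation}

For each $b$ with $J\le|b|<J+k$, run \alg{Thin} on the box $\prod_iX_i(b_i)$ with $q_b=1/(\rho B^{|b|})\in[1,B^k]$, and multiply its coefficients by $\gamma_bB^{|b|}$. Let $L$ be the concatenation of these lists. Each edge lies in the box of $b$ with probability $B^{-|b|}$, so (L1), (L2) and the query bound follow from Lemma~\ref{lem:thin}. Given the sets $X_i(t)$, the mean of $\sum_Lc\,w(P)$ is $\sum_ew(e)W(e)$. Its conditional variance has expectation
\[
\OO\Big(\sum_bB^{2|b|}q_bB^{-|b|}\|w\|^2\Big)=\OO(A\|w\|^2/\rho).
\]
Together with~\eqref{eq:grid}, this gives (L3).
\end{proof}

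\subsection{Counting at high accuracy}\label{sec:high}

In this subsection and the next, $H$ has parts of size at most $n$, and we are given $\hm$ with $1\le m\le\hm\le Cm$. We are also given a power of two $s\ge8$, and we write
\[
\ell=\log s,\qquad R=1+(\log n)/\ell,\qquad B=\lceil s^{1/(2\alpha)}\rceil.
\]
We first count the edges in a box without locating them, by randomly truncating a telescoping sum as in Rhee and Glynn~\cite{RG}.

\begin{lemma}\label{lem:roulette}
Given a box with $K\ge1$ edges, where $K$ is unknown, one can output $\hat K$ with $\E\hat K=K$ and $\E\hat K^2=\OO(K^3)$ using $\OO(K)$ queries in expectation.
\end{lemma}
\begin{proof}
Let $K_t$ be the number of boxes at depth $t$ of the halving tree that contain an edge, and let $\sigma$ be the first $t$ with $K_t=K$. Then $\pr(\sigma>t)\le K^22^{-t}$. Draw $\tau$ independently with $\pr(\tau\ge t)=(3/4)^t$. Compute $K_0,\dots,K_\tau$ with at most $2^kK\tau$ queries, and output
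\[
\hat K=1+\sum_{t=1}^\tau(4/3)^t(K_t-K_{t-1}).
\]
Then $\E\hat K=K$ and $0\le\hat K\le K(4/3)^{\min\{\tau,\sigma\}}$. Since $2\log(4/3)<1$, it follows that
\[
\E\hat K^2\le K^2\sum_{t\ge0}(4/3)^t\min\{1,K^22^{1-t}\}=\OO(K^3).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:high}
If $\log n\le\ell^2$, then one can output $\Sigma$ with $\E|\Sigma-m|=\OO(m/\sqrt s)$ using $\OO(sR^{2k-2})$ queries in expectation.
\end{lemma}
\begin{proof}
If $\hm\le s/\log n$, list the edges. Otherwise let $A=\lceil R^{k-1}\rceil$, $r=\lceil sA/\hm\rceil$ and $\rho=sA/(r\hm)$. Then $r=\ell^{\OO(1)}$ and $1/\hm\le\rho\le1$, so Lemma~\ref{lem:grid} gives a $(\rho,A)$-list $L$. Compute $\sum_{(P,c)\in L}c\hat K(P)$, with an independent application of Lemma~\ref{lem:roulette} for each pair. By (L1)--(L3), this sum has mean $m$ and variance
\[
\OO(Am/\rho)+\OO(\rho^{-2})\,\E\sum_{(P,c)\in L}m(P)^3=\OO(Am/\rho).
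\]
Output the average of $r$ independent repetitions, which has variance $\OO(m\hm/s)$. By Lemma~\ref{lem:grid} and (L2), the expected number of queries is $\OO(rA\rho m+rA\sqrt s\,\ell^{\OO(1)})=\OO(sA^2)$.
\end{proof}

\subsection{Counting at moderate accuracy}\label{sec:moderate}

Let $J=\lceil\log_s\hm\rceil+2k$. Let $\calA=\{a\in\Z_{\ge0}^k\colon|a|=J\}$ be the set of \emph{shapes}, and let $A=|\calA|=\OO(R^{k-1})$. The \emph{prefix} of an edge $e$ is $f=e_{[k-1]}$, and the \emph{neighbours} of $f$ are the $d(f)$ vertices of $V_k$ that complete it to an edge. For a shape $a$, consider the following three independent tests.
\begin{enumerate}[(I1)]
\item $f$ has a neighbour in a random set $X'\subseteq V_k$ of rate $\min\{1,s^{2-a_k}\}$.
\item $f$ has no neighbour in a random set $X''\subseteq V_k$ of rate $s^{-a_k}$.
\item $e$ is the only edge in $Z+e$, where $Z$ is a box whose $i$th side is a random subset of $V_i$ of rate $s^{-a_i}$.
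\end{enumerate}
Given $e$, the tests take $k+2$ queries: for (I3), query $Z+e$ with each vertex of $e$ deleted in turn. Let $\phi_a(e)$ be the probability that (I3) passes, and let $\pi_a(e)$ be the probability that all three pass. Put $g(e)=\sum_{a\in\calA}\pi_a(e)$, and call $e$ \emph{typical} if $g(e)\ge1/4$.

The next lemma says that the edges isolated by one shape do not cluster, and that almost every edge is isolated by some shape. Its second part is a per-edge form of the iterated degree bucketing in~\cite{DLM22,BBGM}.

\begin{lemma}\label{lem:isolation}
\leavevmode
\begin{enumerate}[(i)]
\item For every shape $a$, every $I\subseteq[k]$ and every partial tuple $z$ indexed by $I$, we have $\sum_{e\in E\colon e_I=z}\phi_a(e)\le\prod_{i\notin I}s^{a_i}$.
\item All but at most $2^{k+1}m/s$ edges are typical.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Add the vertices of $z$ to the corresponding sides of $Z$. An edge $e$ with $e_I=z$ is the only edge of the resulting box with probability $\phi_a(e)\prod_{i\notin I}s^{-a_i}$. These events are disjoint.

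(ii) For an edge $e$, let $p_i(e)=d(e_{[i]})/d(e_{[i-1]})$, so that $\prod_ip_i(e)=1/m$ and $p_k(e)=1/d(f)$. For all $I$ and $z$ we have $\sum_{e\colon e_I=z}\prod_{i\notin I}p_i(e)\le1$. To see this, choose vertices $v_1,\dots,v_k$ in order, copying $z$ in the coordinates of $I$ and using the conditional probabilities $p_i$ elsewhere; stop if the tuple so far has degree zero. The sum is the probability of producing an edge. Consequently
\[
x(e):=\sum_{I\subsetneq[k]}d(e_I)\prod_{i\notin I}p_i(e)\qquad\text{satisfies}\qquad\sum_ex(e)\le\sum_{I\subsetneq[k]}\sum_zd(z)\le2^km.
\]
So $x(e)\le s/2$ for all but at most $2^{k+1}m/s$ edges.

Fix an edge with $x(e)\le s/2$. Put $a_i=\lceil\log_s(1/p_i(e))\rceil+1$ for $i\ge2$, and $a_1=J-\sum_{i\ge2}a_i$. By the choice of $J$, this is a shape with $s^{-a_i}\le p_i(e)/s$ for all $i$. By a union bound over the other edges, (I3) fails with probability at most $x(e)/s\le1/2$. Since $s^{-a_k}\le1/(sd(f))$ and $s^{2-a_k}\ge1/d(f)$, tests (I1) and (I2) pass with probabilities at least $1-1/\ee$ and $7/8$ respectively. Hence $g(e)\ge\pi_a(e)\ge1/4$.
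\end{proof}

We will apply (I1) to prefixes before identifying them, by means of the following search.

\begin{lemma}\label{lem:common}
In a product of $k-1$ sets of size at most $n$, suppose $r$ points are red, $b$ points are blue, and $u$ points are both. Suppose each colour class can be accessed by box queries. Then one can list the $u$ common points with an expected number of queries that is
\[
\OO(1+r\log\Lambda+b/\Lambda+u\log n)\qquad\text{for every }\Lambda\ge2.
\]
\end{lemma}
\begin{proof}
Traverse the halving tree. Call a node \emph{live} if it contains a red point and a blue point, and expand the live nodes that are not single points. We must count the live nodes that are reached. A common point is alone in its node after $\OO(\log n)$ levels in expectation, so nodes containing common points contribute $\OO(u\log n)$.

For a point $f$, let $b_t(f)$ be the number of blue points other than $f$ in its node at depth $t$. This sequence is non-increasing, and each step at least halves it in conditional expectation. So for every $y>0$, it spends $\OO(1)$ steps in $[y,2y)$ in expectation.

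Every remaining live node with fewer than $\Lambda$ blue points contains a red point $f$ with $1\le b_t(f)<\Lambda$. There are $\OO(r\log\Lambda)$ such nodes in expectation. The number of nodes with at least $\Lambda$ blue points equals
\[
\sum_{f\text{ blue}}\ \sum_t\frac{\one[b_t(f)+1\ge\Lambda]}{b_t(f)+1},
\]
which has expectation $\OO(b/\Lambda)$ by a geometric sum.
\end{proof}

\begin{framed}
\noindent\textbf{Algorithm $\alg{Isolate}(H,\hm,s)$.}

\smallskip\noindent\textbf{Input:} $H$, $\hm$ and $s$ are as in Section~\ref{sec:high}.

\smallskip\noindent\textbf{Behaviour:} Outputs $\Sigma$ with $\E|\Sigma-m|=\OO(m/\sqrt s)$.
\shortrule
\begin{enumerate}[({A}1)]
\item If $\hm<s$, list the edges and return their number. Otherwise let $N=s^{2k+2}$ and $\Sigma\leftarrow0$, run (A2)--(A5) independently for each $a\in\calA$, and return $\Sigma$.
\item Give each vertex of $V_i$ an independent uniform label in $[s^{a_i}]$, and \emph{keep} it if its label is at most $N$. Let $p_i=\min\{1,Ns^{-a_i}\}$ and $p=\prod_ip_i$. A \emph{cell} is a box whose sides are label classes of kept vertices. Contract the classes to form a partite hypergraph $H_a$, whose edges are the cells that contain an edge of $H$.
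\item Construct a list $L$ for $H_a$ by Lemma~\ref{lem:grid}, with $\rho=s/(\hm p)$. Regard its boxes as boxes of $H$, and run (A4)--(A5) independently for each $(P,c)\in L$.
\item Draw $X'$ and $X''$ as in (I1) and (I2). Colour $f\in P_1\times\dots\times P_{k-1}$ red if it has a neighbour in $P_k$, and blue if it has a neighbour in $X'$. Find the common points by Lemma~\ref{lem:common}. For each one with no neighbour in $X''$, list the edges in $\{f\}\times P_k$.
\item Run (I3) independently on each listed edge $e$. If it passes, repeatedly run (I1)--(I3) afresh on $e$ with a uniformly random shape until all three pass. Let $\tau_e$ be the number of trials, and add $c\,\tau_e/(Ap)$ to $\Sigma$.
\end{enumerate}
\end{framed}

\begin{lemma}\label{lem:moderate}
\alg{Isolate} behaves as stated, and makes $\OO(sR^{k-1}\ell)$ queries in expectation.
\end{lemma}
\begin{proof}
If $\hm<s$, then listing is exact and costs $\OO(s\log n)=\OO(sR\ell)$. So suppose $\hm\ge s$.

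\textbf{Parameters.} We have $\hm s^{2k}\le s^J\le\hm s^{2k+1}$. Either $p=1$ or $p\ge Ns^{-J}\ge s/\hm$, so $\rho\le1$. Also $p\le N^ks^{-J}$, so $1/\rho\le N^k$ and $\log_B(1/\rho)=\OO(1)$. Thus $L$ is a $(\rho,1)$-list for $H_a$. By (L2),
\begin{equation}\label{eq:visits}
\text{each edge of $H$ lies in $\OO(p\rho)=\OO(s/\hm)$ boxes of $L$ in expectation.}
\end{equation}

\textbf{Correctness.} Given a pair $(P,c)$ and an edge $e\in P$, let $Y_e=\tau_e/A$ if $e$ passes the three tests, and $Y_e=0$ otherwise. Since $\tau_e$ is geometric with mean $A/g(e)$, we have
\[
\E Y_e=w_a(e):=\pi_a(e)/g(e),
\]
which we take to be $0$ if $g(e)=0$. Note that $\sum_aw_a(e)=1$ whenever $g(e)>0$.

By (L1), $|c|/p=\OO(\hm/s)$. With~\eqref{eq:visits}, this shows that the contribution of any one edge to $\Sigma$ has expected absolute value $\OO(1)$. By Lemma~\ref{lem:isolation}(ii), discarding the atypical edges therefore changes $\E|\Sigma-m|$ by $\OO(m/s)$. So we set $Y_e=w_a(e)=0$ for atypical $e$. Now $w_a\le4\phi_a$ everywhere.

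Let $\Sigma_a$ be the contribution of shape $a$. It has mean $w_a(E)$, and $\sum_aw_a(E)$ is the number of typical edges, which is $m-\OO(m/s)$. The $\Sigma_a$ are independent, so it suffices to prove that
\begin{equation}\label{eq:var}
\Var\Sigma_a=\OO(w_a(E)\hm/s).
\end{equation}
By the law of total variance, we can treat the labels, the list and the tests separately.

Given the labels, the mean of $\Sigma_a$ is $p^{-1}\sum_{e\text{ kept}}w_a(e)$. Two edges that agree exactly in the coordinates $I$ contribute $w_a(e)w_a(e')(\prod_{i\in I}p_i^{-1}-1)$ to the variance of this sum. The last factor is zero unless some $i\in I$ has $p_i<1$, and then it is at most $N^{-1}\prod_{i\in I}s^{a_i}$. By Lemma~\ref{lem:isolation}(i), the variance is at most $4\cdot2^kw_a(E)s^J/N=\OO(w_a(E)\hm/s)$.

For a cell $X$, let $y(X)=\E(\sum_{e\in E\cap X}Y_e)^2$, where the expectation is over the tests alone. Then $w_a(X)^2\le y(X)$, so by (L3) the variance due to the list is $\OO(p^{-2}\rho^{-1}\sum_Xy(X))$. Given the list, its pairs are processed independently. If $P$ contains $K$ edges of $H_a$, then by the Cauchy--Schwarz inequality $\E(\sum_{e\in E\cap P}Y_e)^2\le K\sum_{X\subseteq P}y(X)$. So by (L1) and (L2), the variance due to the tests is also $\OO(p^{-2}\rho^{-1}\sum_Xy(X))$ on average over the list.

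It remains to average $\sum_Xy(X)$ over the labels. For typical $e$ we have $\E Y_e^2\le2\pi_a(e)/g(e)^2\le8w_a(e)$. For $e'\ne e$, test (I3) and the trials for $e'$ are independent of $Y_e$, so $\E(Y_eY_{e'})\le4w_a(e)\phi_a(e')$. Given that $e$ is kept, an edge agreeing with $e$ exactly in the coordinates $I$ lies in the same cell with probability $\prod_{i\notin I}s^{-a_i}$. So Lemma~\ref{lem:isolation}(i) gives $\E\sum_Xy(X)\le8\cdot2^kp\,w_a(E)$. Since $p\rho=s/\hm$, this proves~\eqref{eq:var}.

\textbf{Oracle queries.} A query to $H_a$ is a single query to $H$. The hypergraph $H_a$ has at most $pm$ edges in expectation, so (A3) costs $\OO(\rho pm+(B\log N)^\alpha)=\OO(s)$ per shape.

For (A4), we apply Lemma~\ref{lem:common} with $\Lambda=N^{2k}$, and bound the expected numbers of points of each kind, summed over all boxes in $L$.
\begin{itemize}
\item \emph{Red points.} By~\eqref{eq:visits} there are $\OO(s)$ per shape, and every box has at least one. They cost $\OO(s\ell)$ per shape.
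\item \emph{Blue points.} Let $m'$ be the number of edges of $H$ whose prefix is kept, so that $\E m'\le mN^{k-1}s^{a_k-J}$. Given the labels, $L$ has $\OO(N^k)$ pairs in expectation by (L2), and each has at most $s^{2-a_k}m'$ blue points in expectation. The total is $\OO(N^{2k})$, so they cost $\OO(1)$ per shape.
\item \emph{Common points.} Fix a prefix $f$ and write $d=d(f)$. It is kept with probability $p/p_k$, and then it has a neighbour in at most $\min\{N,p_kd\}$ label classes in expectation. As $N/p_k\le Ns^{a_k}$, (L2) shows that $f$ is red in $\OO((s/\hm)\min\{Ns^{a_k},d\})$ boxes in expectation. In each of them it is blue with probability at most $\min\{1,ds^{2-a_k}\}$. Now
\[
\sum_{j\ge0}\min\{Ns^j,d\}\min\{1,ds^{2-j}\}\le d\sum_{j\ge0}\min\{1,\ Ns^j/d,\ ds^{2-j}\}=\OO(d),
\]
because $\log_sN=\OO(1)$. Each value of $a_k$ occurs in $\OO(R^{k-2})$ shapes, and $\sum_fd(f)=m$. So there are $\OO(sR^{k-2})$ common points over all shapes.
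\end{itemize}
A prefix of degree $d$ passes (I1) and (I2) with probability at most $\min\{ds^{2-a_k},s^{a_k}/d\}$, and the sum of this over $a_k$ is $\OO(1)$. By~\eqref{eq:visits}, the expected number of edges listed over all shapes is thus also $\OO(sR^{k-2})$. Each common point and each listed edge costs $\OO(\log n)=\OO(R\ell)$ queries.

Finally, by~\eqref{eq:visits} the trials in (A5) are started for an edge $e$ an expected $\OO(g(e)s/\hm)$ times over all shapes. Each time they cost $\OO(A/g(e))$, which gives $\OO(sA)$ in total. The sum of all these costs is $\OO(sR^{k-1}\ell)$.
\end{proof}

\subsection{Proving Theorem~\ref{thm:upper}}\label{sec:general}

\begin{lemma}\label{lem:partite}
Let $0<\eps\le1/2$ and $0<\delta\le1/3$. The number of edges of a partite hypergraph with parts of size at most $n$ can be $\eps$-approximated with probability at least $1-\delta$, using $\OO(F(n,\eps)\log(1/\delta))$ queries in the worst case.
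\end{lemma}
\begin{proof}
Check with one query that $m\ge1$. Compute $\hm$ by Lemma~\ref{lem:coarse}, which costs $\OO(\log^{k-1}n)=\OO(F(n,\eps))$ queries. Let $s=\Theta(\eps^{-2})$ be a sufficiently large power of two. If $R^{k-1}\le\ell$, then $\log n\le\ell^2$ and we use Lemma~\ref{lem:high}; otherwise we use Lemma~\ref{lem:moderate}. Abort after $CF(n,\eps)$ queries. By Markov's inequality, applied to the error and to the number of queries, this succeeds with probability at least $2/3$. Take the median of $\OO(\log(1/\delta))$ runs.
\end{proof}

The usual reduction to the partite case averages over $\eps^{-2}$ random colourings, which is too expensive here. Instead we use a sequence of ever finer colourings, which account for ever fewer edges.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By taking medians we may assume $\delta=1/3$. If $n^k\le F(n,\eps)$, query every $k$-set. Otherwise, give each vertex an independent uniform binary string of length $t^*=\lceil\log(40k^2/\eps)\rceil$. For $t\in[t^*]$, let $E_t$ be the set of edges whose vertices are pairwise distinguished by the first $t$ bits, but not by the first $t-1$ bits. Then $\E|E_t|\le k^22^{-t}e(G)$. The expected number of edges in no $E_t$ is at most $k^22^{-t^*}e(G)\le\eps e(G)/40$.

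Let $H_t$ be the partite hypergraph on $k$ copies of $V(G)$ whose edges are the $k!\,|E_t|$ orderings of the edges in $E_t$. We simulate a box query $X_1\times\dots\times X_k$ to $H_t$ as follows. A \emph{pattern} specifies:
\begin{itemize}
\item two coordinates, and for their vertices two initial strings of length $t$ that differ exactly in the last bit; and
\item for every pair of coordinates, a position in $[t]$ and opposite bits for their two vertices at that position.
\end{itemize}
Restricting each $X_i$ to the vertices that obey a pattern gives $k$ disjoint sets. An ordered edge of $G$ belongs to $H_t$ if and only if it obeys some pattern. So one colourful query for each of the $\OO(2^tt^{k^2})$ patterns answers the box query.

Apply Lemma~\ref{lem:partite} to $H_t$ with accuracy $\eps_t=2^{3t/4}\eps/C$ and failure probability $2^{-t}/10$. Output the sum of the estimates, divided by $k!$. For large $C$ we have $\eps_t\le\eps^{1/4}/2$ and $\E\sum_t\eps_t|E_t|\le\eps e(G)/40$. By Markov's inequality, the output is an $\eps$-approximation with probability at least $1-1/10-1/20$. Since $\log(1/\eps_t)=\Theta(\log(1/\eps))$, we have $F(n,\eps_t)=\OO(2^{-3t/2}F(n,\eps))$. The number of queries is therefore
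\[
\OO\Big(\sum_t2^tt^{k^2}\cdot t\cdot2^{-3t/2}F(n,\eps)\Big)=\OO(F(n,\eps)).
\]

For the running time, note that $\eps\ge n^{-k/2}$ here. So all sampling rates are rationals with $\OO(\log n)$ bits, and the terms of the output may be rounded to $\OO(\log n)$ binary places. In $H_a$ we store only the labels that occur. Each query charged in the analysis then accounts for $\tOO(n)$ time spent drawing, splitting and relabelling vertex sets; this includes the calls to Lemma~\ref{lem:dlm}. We abort in Lemma~\ref{lem:partite} on time as well as on queries.
\end{proof}

\section{Coarse approximate counting}\label{sec:coarse}

In this section we prove Lemma~\ref{lem:coarse}.

\subsection{Sketch proof}

As in~\cite{Beame,DLM22}, we first test a guess $M$ for the number of edges. If $m$ is much larger than $M$, then for some $h$ a sample of $V_1$ of rate about $B^h/M$ contains a vertex of degree about $B^h$ or more. We look for such a vertex by a noisy binary search, testing degrees recursively. A set can also pass the degree test because it contains several light vertices, but such false leads die out after a few splits. A larger $B$ makes the test cheaper and less precise, so in the search for $M$ only the last few guesses are expensive.

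\subsection{Solving the gap problem}

Here we allow partite hypergraphs with any number $j\in[k]$ of parts, each of size at most $n$. Let $\eta_j=9j-6$. For $X\subseteq V_1$, let $H_X$ be the hypergraph on $V_2,\dots,V_j$ whose edges are the tuples that some vertex of $X$ completes to an edge of $H$. A query to $H_X$ is one query to $H$, and the number of edges of $H_X$ lies between $\max_{u\in X}d(u)$ and $\sum_{u\in X}d(u)$.

\begin{framed}
\noindent\textbf{Algorithm $\alg{Gap}_j(H,M,B)$.}

\smallskip\noindent\textbf{Input:} $H$ has $j$ parts, $M>0$ and $B\ge2$. Write $R=1+\log_Bn$.

\smallskip\noindent\textbf{Behaviour:} \emph{Completeness:} if $m\ge MB^{\eta_j}$, outputs \alg{Yes} with probability at least $3/4$.\\
\emph{Soundness:} if $m\le M$, outputs \alg{Yes} with probability at most $1/4$.
\shortrule
\begin{enumerate}[(G1)]
\item If $j=1$, sample $V_1$ at rate $\min\{1,1/(4M)\}$, and output \alg{Yes} if and only if the sample contains an edge.
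\item Otherwise, for each integer $h$ with $-\eta_{j-1}\le h\le(j-1)\log_Bn$, independently sample $X_h\subseteq V_1$ at rate $\min\{1,B^h/(100M)\}$. Build the halving tree of $X_h$ to depth $\lceil\log R\rceil+C$.
\item A node $X$ at depth $t$ in the tree of $X_h$ \emph{passes} if the majority of $\OO(t+1)$ runs of $\alg{Gap}_{j-1}(H_X,B^h,B)$ say \alg{Yes}. Use enough runs to make the error probability at most $4^{-t}/100$. Examine every root, and the children of every examined node that passes.
\item Output \alg{Yes} if an examined node at the last level passes, or as soon as the number of recursive calls exceeds $CR$. Otherwise output \alg{No}.
\end{enumerate}
\end{framed}

\begin{lemma}\label{lem:gap}
$\alg{Gap}_j$ behaves as stated, and makes $\OO(R^{j-1})$ queries.
\end{lemma}
\begin{proof}
The query bound follows from (G4) by induction. For $j=1$, soundness is a union bound, and completeness holds because $m\ge8M$ and $\ee^{-2}<1/4$. Let $j\ge2$ and $\eta=\eta_{j-1}$.

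\textbf{Completeness.} For $u\in V_1$ with $d(u)\ge1$, let $h(u)=\lfloor\log_Bd(u)\rfloor-\eta$. Then $B^{h(u)+\eta}\le d(u)\le B^{h(u)+\eta+1}$. The probability that no $u$ lies in $X_{h(u)}$ is at most $\exp(-m/(100MB^{\eta+1}))\le\ee^{-2}$. If $u\in X_{h(u)}$, then all nodes containing $u$ in that tree pass with probability at least $1-\sum_t4^{-t}/100$. So the output is \alg{Yes} with probability at least $3/4$.

\textbf{Soundness.} Call the run \emph{bad} if some $X_h$ contains a vertex $u$ with $d(u)>B^h/2$. This has probability at most $\sum_u4d(u)/(100M)\le1/25$. Fix a node $X$ at depth $t$ in the tree of $X_h$. Let $Y$ be the sum of $d(u)$ over those $u\in X$ with $d(u)\le B^h/2$, so that $\E Y\le2^{-t}B^h/100$. If $Y>B^h$, then the sum of $d(u)d(u')$ over ordered pairs of distinct such vertices is at least $Y(Y-B^h/2)>B^{2h}/2$. That sum has mean at most $(\E Y)^2$, so $\pr(Y>B^h)\le4^{-t}/100$.

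Hence the probability that $X$ passes and the run is not bad is at most $4^{-t}/50$. There are $\OO(R2^t)$ nodes at depth $t$. So outside the bad event, the expected number of recursive calls is $\OO(R)$, and the expected number of passing nodes at the last level is $\OO(2^{-C})$. For large $C$, each of the two conditions in (G4) holds outside the bad event with probability at most $1/10$.
\end{proof}

\subsection{Proving Lemma~\ref{lem:coarse}}

\begin{proof}[Proof of Lemma~\ref{lem:coarse}]
If $m=0$, which one query detects, return $0$. Otherwise we maintain an interval $[x,x+\lambda]$ with integer endpoints that is meant to contain $\log m$, starting from $[0,\lceil k\log n\rceil]$. While $\lambda\ge2\eta_k$, let $M=2^{x+\lfloor\lambda/4\rfloor}$ and $B=2^{\lfloor\lambda/(2\eta_k)\rfloor}$. Take the majority of $\OO(\log\lambda)$ runs of $\alg{Gap}_k(H,M,B)$, so that the error probability is at most $1/(100\lambda)$. On \alg{Yes}, raise the left endpoint to $\log M$. On \alg{No}, lower the right endpoint to $\log(MB^{\eta_k})$. When the loop ends, return $\hm=2^{x+\lambda}$.

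Each round multiplies $\lambda$ by at most $7/8$. So the total error probability is less than $1/10$, and if there is no error then $m\le\hm\le4^{\eta_k}m$. Since $k\ge2$, the number of queries is
\[
\OO\Big(\sum_\lambda\Big(\frac{\log n}\lambda\Big)^{k-1}\log\lambda\Big)=\OO(\log^{k-1}n),
\]
where the sum is over the values taken by $\lambda$.
\end{proof}

\section{The lower bound}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. At least one query is always needed, so we may assume that $n$ is large. At the cost of constant factors, we may also assume that $\delta\le1/100$, that each part has exactly $n$ vertices, and that the algorithm makes exactly $Q$ box queries. Let $s=\eps^{-2}\log(1/\delta)$. We must prove that $Q=\Omega(\min\{n^k,F(n,s^{-1/2})\})$.

\subsection{Sketch proof}

The lower bound of~\cite{DLM24} hides a complete partite subhypergraph of random shape inside a sparse random hypergraph. We hide a Poisson number of such \emph{blocks}, and ask the algorithm to detect a change of $\Theta(\eps)$ in their intensity. There are about $A=R^{k-1}$ essentially different shapes, and only an $\OO(1/A)$ fraction of the edges discovered by the algorithm come from blocks.

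The algorithm can learn about the intensity in two ways. It can observe the slight excess of discovered edges, which yields divergence $\OO(\eps^2/A^2)$ per query. Or it can recognise a block by hitting it twice. The main work is to show that this happens only $\OO(Q/(A\log s))$ times. The reason is that an adaptive algorithm must usually learn about $\log s$ bits of the location of an edge before it can aim at the rest of its block, and it receives only $\OO(Q)$ bits in all.

\subsection{The hard distributions}

Call two distributions on hypergraphs \emph{separated} if, for some $x>0$, the first has at most $(1+\eps)x$ edges with probability at least $9/10$, and the second has at least $(1+10\eps)x$ edges with probability at least $1-\delta$. Since $(1+\eps)^2<1+3\eps<(1-\eps)(1+10\eps)$, the event that the output is at most $(1+3\eps)x$ then satisfies the hypotheses of~\eqref{eq:kl}. So any observations that determine the output must have divergence $\Omega(\log(1/\delta))$. By averaging over the algorithm's random choices, it is enough to bound this divergence from above for deterministic algorithms.

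We begin with the standard sampling bound.

\begin{lemma}\label{lem:easy}
$Q=\Omega(\min\{n^k,s\})$.
\end{lemma}
\begin{proof}
By increasing $\eps$ and $\delta$ if necessary, we may assume that $s\le n^k/C$. Make each tuple an edge independently, with probability $1/64$ or $(1+20\eps)/64$. These distributions are separated by Lemma~\ref{lem:union}. Answer each query by revealing its tuples one at a time until the answer is known. Under the first distribution this reveals at most $64Q$ tuples in expectation, and each contributes divergence $\OO(\eps^2)$. By the chain rule, $\eps^2Q=\Omega(\log(1/\delta))$.
\end{proof}

In the rest of the section, let $M=\lfloor\log n\rfloor$, $m=2^M$, $\nu=m/n^k$ and $\ell=\lceil\log(Cs)\rceil$. If $M<4\ell$, then $F(n,s^{-1/2})=\OO(s)$ and Lemma~\ref{lem:easy} suffices. So assume $M\ge4\ell$, and let
\[
\calB=\{a\in\Z_{\ge0}^k\colon M-2\ell<|a|\le M-\ell\},\qquad A=(M/\ell)^{k-1}.
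\]
Then $|\calB|=\Theta(\ell M^{k-1})=\Theta(A\ell^k)$. For $a\in\calB$, let $\beta_a$ be the box whose $i$th side is a random subset of $V_i$ of rate $2^{a_i}/n$. For each non-empty box $\beta$, put
\[
\mu(\beta)=\frac1{|\calB|}\sum_{a\in\calB}m2^{-|a|}\,\pr(\beta_a=\beta).
\]
Since $\pr(e\in\beta_a)=2^{|a|}/n^k$, for every tuple $e$ and every function $h$ we have
\begin{equation}\label{eq:palm}
\sum_{\beta\ni e}\mu(\beta)h(\beta)=\frac\nu{|\calB|}\sum_{a\in\calB}\E\,h(\beta_a+e).
\end{equation}

The distribution $\pr_\lambda$ has two kinds of \emph{objects}, with independent multiplicities. At each tuple $e$ there are $\xi_e\sim\mathrm{Poisson}(\nu)$ \emph{points}, and each non-empty box $\beta$ occurs as a \emph{block} $\xi_\beta\sim\mathrm{Poisson}(\lambda\mu(\beta))$ times. The edge set is the union of all objects. We compare $\lambda=1$ with $\lambda'=1+40\eps$, and expectations over $\xi$ refer to $\lambda=1$ unless stated otherwise.

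\begin{lemma}\label{lem:separated}
$\pr_1$ and $\pr_{\lambda'}$ are separated.
\end{lemma}
\begin{proof}
By~\eqref{eq:palm}, the expected number of edges under $\pr_\lambda$ is $n^k(1-\ee^{-(1+\lambda)\nu})$. This is at most $2m$ for $\lambda=1$. For $\lambda=\lambda'\le21$ it is at least $(2+40\eps-242\nu)m\ge(2+30\eps)m$, as $\nu\le1/m\le2^{-4\ell}$. Again by~\eqref{eq:palm}, the parameter $v$ of Lemma~\ref{lem:union} is at most $m+\lambda m\max_{a\in\calB}\prod_i(1+2^{a_i})=\OO(m^22^{-\ell})$. Since $2^\ell\ge Cs$, Chebyshev's inequality and Lemma~\ref{lem:union} give the claim with $x=2m$.
\end{proof}

\subsection{Exploring the hypergraph}

Fix a deterministic algorithm. We answer its queries by exploring a growing set $U$ of tuples, initially empty. A \emph{step} replaces $U$ by $U\cup P$ for some box $P$, and determines which tuples in $P$ are edges. Write $\vol(Y)=\nu|Y|$. Adding one vertex to a side increases the volume of a box by at most $m/n\le1$. A query $X$ is handled as follows.
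\begin{itemize}
\item If $\vol(X)<1$, enlarge $X$ by a fixed rule to a box of volume between $1$ and $2$, and explore that box in one step.
\item Otherwise, let $P$ be the smallest box $X_1'\times X_2\times\dots\times X_k$ such that $X_1'$ is an initial segment of $X_1$ and $\vol(P\setminus U)\ge1$. If there is none, let $P=X$. Explore $P$, and repeat until $P=X$ or $P$ contains an edge.
\end{itemize}
In both cases the answer to the query is then known.

Let $P_1,\dots,P_\tau$ be all the boxes explored. Write $U_t=P_1\cup\dots\cup P_t$ and $Y_t=P_t\setminus U_{t-1}$, and from now on let $U=U_\tau$. By construction,
\begin{equation}\label{eq:vol}
\vol(P_t)\ge1\qquad\text{and}\qquad\vol(Y_t)\le2.
\end{equation}
For $e\in U$, let $t(e)$ be the step with $e\in Y_{t(e)}$. Whether there is a step $t+1$, and its box if so, depend only on the edges in $U_t$; we call this property \emph{locality}. In particular, the points in $Y_t$ are independent of the past. So each step ends its query with conditional probability at least $1-1/\ee$, and $\E\tau\le2Q$.

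By locality, adding an object $o$ does not change the run up to and including the choice of the first box that meets $o$. So~\eqref{eq:mecke} and~\eqref{eq:palm} give
\begin{equation}\label{eq:objects}
\E(\text{number of objects meeting }U)\le2\,\E\vol(U)=\OO(Q).
\end{equation}

The \emph{record} $\sigma$ of a run lists, for each query, its number of steps and its answer. It determines $P_1,\dots,P_\tau$ and the output. Writing the numbers of steps in unary gives a prefix-free code, so
\begin{equation}\label{eq:kraft}
\sum_\sigma2^{-\tau(\sigma)-Q}\le1.
\end{equation}
The \emph{view} consists of $\sigma$ and the multiset of non-empty \emph{traces} $o\cap U$ of the objects $o$. It does not say whether a trace of size one comes from a point or from a block. Let $N_2$ be the number of traces of size at least two.

We next quantify how few shapes are visible in one box. An \emph{$i$-line} is a maximal subset of $\calB$ whose members agree outside coordinate $i$. It has at most $\ell$ members, and its \emph{foot} is the member with least $a_i$. Let $\calB_i$ be the set of feet of $i$-lines. For a box $P$ with sides of sizes $n_1,\dots,n_k$, put
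\[
q_i=q_i(P,a)=2^{a_i}n_i/n,\qquad\omega_P(a)=\prod_{i=1}^k\min\{1,1/q_i\}.
\]

\begin{lemma}\label{lem:window}
Let $P$ be a box with $\vol(P)\ge1$, let $e\in P$, and let $K_a=|(\beta_a+e)\cap P|$.
\begin{enumerate}[(i)]
\item For each $i$, we have $\sum_{a\in\calB_i}\omega_P(a)=\OO(\ell^{k-1})$. Moreover, $\sum_{a\in\calB}\omega_P(a)=\OO(\ell^k)$.
\item For each $a\in\calB$, we have $\pr(K_a=1)\le\E(1/K_a)\le\omega_P(a)$.
\item We have $\sum_{a\in\calB}\E(\one[K_a\ge2]/K_a)=\OO(\ell^{k-1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $a\in\calB$ we have $\prod_jq_j=2^{|a|}\vol(P)/m\ge2^{-2\ell}$. So if $\omega_P(a)\ge2^{-r}$, then every $\log q_j$ lies in $[-2\ell-r,r]$. A foot is determined by $k-1$ of its coordinates, so at most $(2\ell+2r+1)^{k-1}$ feet have $\omega_P(a)\ge2^{-r}$. Summing over integers $r\ge0$ gives the first bound. The second follows because $\omega_P$ is non-increasing along each line.

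(ii) The variable $K_a$ is a product of independent variables $K^{(i)}=1+\mathrm{Bin}(n_i-1,2^{a_i}/n)$, and $\E(1/K^{(i)})=(1-(1-2^{a_i}/n)^{n_i})/q_i\le\min\{1,1/q_i\}$.

(iii) Since $\pr(K^{(i)}\ge2)\le q_i$, we have
\[
\E(\one[K_a\ge2]/K_a)\le\sum_i\min\{q_i,1/q_i\}\prod_{j\ne i}\min\{1,1/q_j\}.
\]
Along an $i$-line, $q_i$ doubles at each move. So the $i$th term sums over the line to at most four times the value of $\omega_P$ at the foot. Now apply (i).
\end{proof}

\begin{lemma}\label{lem:view}
The divergence from the view under $\pr_1$ to the view under $\pr_{\lambda'}$ is $\OO(\eps^2(Q/A^2+\E N_2))$.
\end{lemma}
\begin{proof}
Fix a possible view, and let $U$ be the set given by its record. By locality, the view occurs if and only if the traces on this fixed set are as specified. The multiplicities of the possible traces on a fixed set are independent Poisson variables. By~\eqref{eq:palm}, the trace $\{e\}$ has mean $\nu(1+\lambda\theta(e))$, where
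\[
\theta(e)=\frac1{|\calB|}\sum_{a\in\calB}\pr\big((\beta_a+e)\cap U=\{e\}\big).
\]
Lemma~\ref{lem:window}(i) and (ii), applied to $P_{t(e)}$, give $\theta(e)=\OO(1/A)$. Each larger trace has mean proportional to $\lambda$. So the log-probability of the view is
\[
f(\lambda)=c_1-c_2\lambda+N_2\ln\lambda+\sum_{\text{traces }\{e\}}\ln(1+\lambda\theta(e)),
\]
where $c_1$ does not depend on $\lambda$ and $c_2$ depends only on $U$. For $\lambda\ge1$, it follows that $-f''(\lambda)\le N_2+\sum_{\text{traces }\{e\}}\theta(e)^2$.

The probabilities of all views sum to $1$. There are finitely many records, and for each of them the sum is $\ee^{-c_2\lambda}$ times an everywhere convergent power series. So we may differentiate termwise, which gives $\E f'(1)=0$. By Taylor's theorem the divergence is
\[
\E\big(f(1)-f(\lambda')\big)\le\frac{(40\eps)^2}2\,\E\Big(N_2+\sum_{\text{traces }\{e\}}\theta(e)^2\Big),
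\]
and the result follows from~\eqref{eq:objects}.
\end{proof}

\subsection{Blocks that are hit twice}

\begin{lemma}\label{lem:twice}
$\E N_2=\OO(Q/(A\ell))$.
\end{lemma}
\begin{proof}
By~\eqref{eq:mecke}, $\E N_2$ is the sum over $\beta$ of $\mu(\beta)$ times the probability that $|\beta\cap U|\ge2$ in the run on $\xi+\beta$. Let $P_t$ be the first box of that run to meet $\beta$. By locality it is also the first such box in the run on $\xi$, and $\beta\cap P_t\subseteq Y_t$. We distinguish two cases.

\textbf{Blocks with $|\beta\cap P_t|\ge2$.} Share the weight $\mu(\beta)$ equally among the tuples of $\beta\cap P_t$. The contribution of this case is at most
\[
\E\sum_{t=1}^\tau\sum_{e\in Y_t}\sum_{\beta\ni e}\mu(\beta)\frac{\one[|\beta\cap P_t|\ge2]}{|\beta\cap P_t|}=\OO\Big(\frac{\ell^{k-1}}{|\calB|}\E\tau\Big)=\OO\Big(\frac Q{A\ell}\Big),
\]
by~\eqref{eq:palm}, \eqref{eq:vol} and Lemma~\ref{lem:window}(iii).

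\textbf{Blocks with $\beta\cap P_t=\{e\}$.} Replace the added block by an added point at $e$. By locality, the runs on $\xi+\beta$ and $\xi+e$ explore the same boxes, up to and including the first box that contains a second tuple of $\beta$. For a record $\sigma$ and a tuple $e\in U$, let
\[
\psi_\sigma(e)=\frac1{|\calB|}\sum_{a\in\calB}\pr\big((\beta_a+e)\cap U_{t(e)}=\{e\}\text{ and }|(\beta_a+e)\cap U|\ge2\big),
\]
and let $\psi_\sigma(e)=0$ for $e\notin U$. By~\eqref{eq:palm} and~\eqref{eq:mecke}, the contribution of this case equals
\begin{equation}\label{eq:second}
\sum_e\nu\,\E\,\psi_{\sigma(\xi+e)}(e)=\E\sum_e\xi_e\psi_\sigma(e).
\end{equation}

We make the following \textbf{Claim}: for every record $\sigma$ there is a function $z_\sigma\ge0$, vanishing outside $U$, such that
\begin{equation}\label{eq:claim}
\psi_\sigma(e)=\OO\Big(\frac{1+z_\sigma(e)}{A\ell}\Big)\text{ for all }e,\qquad\text{and}\qquad\sum_e\nu\big(\ee^{z_\sigma(e)}-1\big)=\OO(\tau).
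\end{equation}

\textbf{Proof of Lemma~\ref{lem:twice} from Claim.} For a fixed record $\sigma$, let $\Phi_\sigma=\sum_e\xi_ez_\sigma(e)-\sum_e\nu(\ee^{z_\sigma(e)}-1)$. The Poisson moment generating function gives $\E\,\ee^{\Phi_\sigma}=1$. By~\eqref{eq:kraft}, the sum of $2^{-\tau(\sigma)-Q}\ee^{\Phi_\sigma}$ over all records has mean at most $1$. Keep only the term of the actual record, and apply Jensen's inequality. This gives $\E\Phi_\sigma\le(\E\tau+Q)\ln2$ for the actual record, so $\E\sum_e\xi_ez_\sigma(e)=\OO(Q)$ by~\eqref{eq:claim}. Also $\E\sum_{e\in U}\xi_e=\OO(Q)$ by~\eqref{eq:objects}. So~\eqref{eq:second} is $\OO(Q/(A\ell))$, as required.

\textbf{Proof of Claim.} Fix $\sigma$. From here on the only randomness is in the blocks $\beta_a$. Fix $i\in[k]$ and a foot $a\in\calB_i$, and let $S$ be a product of subsets of the parts other than $V_i$. Define
\[
W_t=\{u\in V_i\colon\{u\}\times S\text{ meets }U_t\},\qquad x_t=2^{a_i}|W_t|/n,\qquad x^*=\min\{1,x_\tau\}.
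\]
For a tuple $e=(v_1,\dots,v_k)\in U$ whose vertices outside $V_i$ lie in $S$, write $t=t(e)$ and put
\[
\kappa=\one\big[(\{v_i\}\times S)\cap U_t=\{e\}\big]\,\ee^{-x_t},\qquad y=\max\{0,\ln(x^*/x_t)\}.
\]
Let $\E_{i,a,e}$ denote expectation when $S$ is the product of the sides of $\beta_a+e$ other than the $i$th.

\emph{Step 1: summing along a line.} In the event defining $\psi_\sigma(e)$, the block has a tuple in $U$ that differs from $e$ in some coordinate $i$. Consider the shape obtained from the foot $a$ by adding $r\ge0$ to coordinate $i$, and condition on $S$. The event requires that the indicator in $\kappa$ equals $1$, and that the $i$th side of the block avoids $W_t\setminus\{v_i\}$ and meets $W_\tau\setminus W_t$. The last two conditions hold with probability at most $\exp(1-2^rx_t)\min\{1,2^rx_\tau\}$. We have
\[
\sum_{r\ge0}\exp(-2^rx_t)\min\{1,2^rx_\tau\}=\OO\big(\ee^{-x_t}(1+y)\big).
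\]
This is clear if $x_t\ge1$. Otherwise, the terms with $2^rx_\tau\le1$ or $2^rx_t\ge1$ sum to $\OO(1)$, and there are $\OO(1+y)$ other terms. Hence
\begin{equation}\label{eq:psi}
\psi_\sigma(e)=\OO\Big(\frac1{|\calB|}\sum_i\sum_{a\in\calB_i}\E_{i,a,e}\big(\kappa(1+y)\big)\Big).
\end{equation}

\emph{Step 2: the total weight.} Let $P=P_{t(e)}$. The indicator in $\kappa$ forces each side of $S$ to meet the corresponding side of $P$ only in the vertex of $e$. As in Lemma~\ref{lem:window}(ii), this has probability at most $\prod_{j\ne i}\min\{1,1/q_j\}$. Also $W_t$ contains the $i$th side of $P$, so $\ee^{-x_t}\le\ee^{-q_i}\le\min\{1,1/q_i\}$. Thus $\E_{i,a,e}\kappa\le\omega_P(a)$. By Lemma~\ref{lem:window}(i), we get $\sum_i\sum_{a\in\calB_i}\E_{i,a,e}\kappa\le C_1\ell^{k-1}$ for a constant $C_1$. Define
\[
z_\sigma(e)=\frac1{C_1\ell^{k-1}}\sum_i\sum_{a\in\calB_i}\E_{i,a,e}(\kappa y/2).
\]
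The first part of~\eqref{eq:claim} now follows from~\eqref{eq:psi}. The function $\ee^x-1$ is convex and vanishes at $0$, and the weights in $z_\sigma(e)$ sum to at most $1$. So
\begin{equation}\label{eq:jensen}
\ee^{z_\sigma(e)}-1\le\frac1{C_1\ell^{k-1}}\sum_i\sum_{a\in\calB_i}\E_{i,a,e}\big(\kappa(\ee^{y/2}-1)\big).
\end{equation}

\emph{Step 3: the exponential moment.} Fix $i$, $a$ and $S$, and let $r^*=n2^{-a_i}x^*$. The tuples $e$ with $\kappa>0$ have distinct $i$th vertices. If we order them by $t(e)$, then the $r$th has $|W_{t(e)}|\ge r$. Therefore
\[
\sum_e\kappa(\ee^{y/2}-1)\le\sum_{1\le r\le r^*}\sqrt{r^*/r}\le2r^*,
\]
where $e$ ranges over the tuples of $U$ whose vertices outside $V_i$ lie in $S$. Now let $S$ be the product of the sides of $\beta_a$ other than the $i$th. It contains the relevant vertices of a given tuple with probability $2^{|a|-a_i}/n^{k-1}$, and conditioning on this event gives the distribution in $\E_{i,a,e}$. Hence
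\[
\sum_{e\in U}\nu\,\E_{i,a,e}\big(\kappa(\ee^{y/2}-1)\big)\le2m2^{-|a|}\,\E x^*\le4m2^{-|a|}\,\pr(\beta_a\text{ meets }U).
\]
The last inequality holds because $x^*\le2(1-\ee^{-x_\tau})$, while given $S$ the $i$th side of $\beta_a$ meets $W_\tau$ with probability at least $1-\ee^{-x_\tau}$. Finally, consider the first box $P_t$ that meets $\beta_a$, and share the probability equally among the tuples of $\beta_a\cap P_t\subseteq Y_t$. By Lemma~\ref{lem:window}(ii) and~\eqref{eq:vol},
\[
m2^{-|a|}\,\pr(\beta_a\text{ meets }U)\le\sum_{t=1}^\tau\sum_{e\in Y_t}\nu\,\E\frac1{|(\beta_a+e)\cap P_t|}\le2\sum_{t=1}^\tau\omega_{P_t}(a).
\]
Summed over $i$ and $a\in\calB_i$, this is $\OO(\tau\ell^{k-1})$ by Lemma~\ref{lem:window}(i). With~\eqref{eq:jensen}, this proves the second part of~\eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We have already dealt with the case $M<4\ell$. Otherwise, the view determines the output, so Lemma~\ref{lem:separated} and~\eqref{eq:kl} show that its divergence is $\Omega(\log(1/\delta))$. By Lemmas~\ref{lem:view} and~\ref{lem:twice}, the divergence is $\OO(\eps^2Q(1/A^2+1/(A\ell)))$. Therefore
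\[
Q=\Omega\big(sA\min\{A,\ell\}\big)=\Omega\big(F(n,s^{-1/2})\big),
\]
since $\ell=\Theta(\log s)$ and $A=\Theta((1+\log n/\log s)^{k-1})$.
\end{proof}

\end{document}
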